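# Breaking the Curse of Multiagents Costs One Factor of the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many episodes are needed to learn an $\varepsilon$-Nash equilibrium of a zero-sum Markov game with $S$ states, $A$ and $B$ actions, and horizon $H$? The best known lower bound is $\Omega(H^3S(A+B)/\varepsilon^2)$. The best known upper bounds are $\tilde O(H^3SAB/\varepsilon^2)$ and $\tilde O(H^5S(A+B)/\varepsilon^2)$. We show that the answer is
$$\tilde\Theta\big(H^4S(A+B)/\varepsilon^2\big)$$
whenever $S,A,B$ exceed a fixed power of $H$. The known lower bound is therefore unattainable, and online play needs a factor $H$ more samples than a generative model. We also obtain the tight rate $\tilde\Theta(H^4S\max_iA_i/\varepsilon^2)$ for coarse correlated equilibria of general-sum games in the corresponding regime.

## 1. Introduction

### Setting

An episodic Markov game has $S$ states, horizon $H$, a fixed initial state $s_1$ and $N$ players. Player $i$ has $A_i$ actions and deterministic rewards $r_{i,h}\in[0,1]$. The transition kernels are unknown and may depend on the step $h$.

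A learner plays $K$ episodes from $s_1$, choosing all players' actions adaptively, and then outputs a policy. Policies may be randomized and history-dependent. A joint policy is an $\varepsilon$-coarse correlated equilibrium ($\varepsilon$-CCE) if no player gains more than $\varepsilon$ by switching to an independent policy.

In a zero-sum game $N=2$ and $r_2=1-r_1$. The players are Max, with $A$ actions, and Min, with $B$ actions. Writing $\dagger$ for a best response, let
$$\mathrm{Gap}(\mu,\nu)=V^{\dagger,\nu}(s_1)-V^{\mu,\dagger}(s_1).$$
An $\varepsilon$-Nash equilibrium has gap at most $2\varepsilon$, and so do the marginals of an $\varepsilon$-CCE.

### Previous results

| Zero-sum games, online play | Episodes |
|---|---|
| Lower bound, inherited from MDPs [1, 2] | $\Omega(H^3S(A+B)/\varepsilon^2)$ |
| Nash-VI [3], leading term | $\tilde O(H^3SAB/\varepsilon^2)$ |
| V-learning [5], improving [4] | $\tilde O(H^5S(A+B)/\varepsilon^2)$ |
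| **This paper, upper and lower bounds** | $\tilde\Theta(H^4S(A+B)/\varepsilon^2)$ |

For CCE, the best known bound that avoids the product $\prod_iA_i$ (the "curse of multiagents") is $\tilde O(H^5S\max_iA_i/\varepsilon^2)$ [5, 6].

Li, Chi, Wei and Chen [7] asked whether one can avoid this product while keeping the horizon dependence of MDPs. They did so with a generative model, using $\tilde O(H^4S(A+B)/\varepsilon^2)$ *transitions*. That is the amount of data in $\tilde O(H^3S(A+B)/\varepsilon^2)$ episodes. To my knowledge the online question has remained open.

Zhang et al. [8] proved Bayesian regret $\tilde O(S^{3/2}ABH^2\sqrt K)$ for information-directed sampling, and asked for the optimal dependence on $S,A,B,H$. The recent $\sqrt K$ bound of [9] concerns a different objective, regret against an unobserved opponent. It is $\tilde O(H^{5/2}S\sqrt{AK})$ in our normalization.

### New results

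**Theorem 1 (lower bound).** There are absolute constants $c_0\in(0,1)$ and $H_0$ such that the following holds. Let $H\ge H_0$, $\min(S,A,B)\ge H^{40}$ and $0<\varepsilon\le 1/200$. There is a prior on zero-sum games, all with the same known rewards, under which every learner using
$$K\le c_0\,\frac{H^4S(A+B)}{\varepsilon^2\ln^{11}H}$$
episodes outputs a pair with $\mathrm{Gap}\le2\varepsilon$ with probability at most $1/10$.

**Theorem 2 (upper bound).** Let $\bar A=\max_iA_i$, $\delta\in(0,1)$ and $\iota=\ln(3NHS\bar A^2K^2/\delta)$. There is an algorithm that, in every Markov game and for every $K$, outputs with probability at least $1-\delta$ an $\varepsilon_K$-CCE, where
$$\varepsilon_K=O\Big(H^2\sqrt{S\bar A\iota^3/K}\Big).$$
During play each player uses only the states and its own actions and rewards. In zero-sum games the algorithm also yields Markov policies with $\mathrm{Gap}\le2\varepsilon_K$.

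In the range of Theorem 1, these results have three consequences.

1. **The minimax rates are determined up to logarithms.** This covers zero-sum Nash equilibria and, by adding dummy players, CCE in games where at least two players have $H^{40}$ or more actions. Theorem 1 holds for arbitrarily small $\varepsilon$, so the extra factor $H$ is not a burn-in cost.

2. **A generative model is strictly stronger than online play.** Online learning needs $\tilde\Theta(H^5S(A+B)/\varepsilon^2)$ transitions, a factor $H$ more than in [7]. Tabular MDPs have no such gap in their minimax rates.

3. **No algorithm has prior-free Bayesian regret $\tilde O(\sqrt{H^3S(A+B)K})$.** For $K\ge200^2H^4S(A+B)$, choose $\varepsilon$ to give equality in Theorem 1 and apply the theorem to each episode's policies. This gives
$$\mathbb E\sum_{k\le K}\mathrm{Gap}(\mu^k,\nu^k)\ge K\varepsilon=\tilde\Omega\big(H^2\sqrt{S(A+B)K}\big).$$
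Our prior is correlated across steps, whereas [8] considers product priors.

Sections 2 and 3 prove the two theorems. Their notation is independent.

## 2. The lower bound

### 2.1 Idea

The game hides *needles*. A needle is an action of Max that slightly raises her winning probability, but only when Min's action contains the right *key*. Locating the needles of one generation reveals keys for the next generation. The learner must therefore perform $\tilde\Omega(H)$ searches in sequence, each costing $\tilde\Omega(H^3SA/\varepsilon^2)$ episodes.

Three obstacles shape the construction.

* The Bellman operator is nonexpansive, so a small signal cannot be amplified. We store each key along *tracks* on which Max collects needles for many steps.
* Min could avoid the needles by playing wrong keys. We let Max *audit* him.
* Each episode visits every step, so the learner could search at all steps in parallel. We time-stamp the keys, so that a new key can be searched for at only $O(\ln H)$ steps.

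The round-by-round argument is in the spirit of lower bounds for parallel optimization [10].

By exchanging the players and replacing $r$ with $1-r$, we may assume $A\ge B$. Throughout, $H$ is large, and $o(1)$ is uniform in the other parameters.

### 2.2 Parameters

Fix a prime $q\in[H^6,2H^6]$ and put
$$m=4\lceil\log_2H\rceil,\qquad w=12m,\qquad d=\lceil\log_2(6q^6)\rceil,$$
$$D=2d+4,\qquad G=\lfloor H/(7wD)\rfloor,\qquad T=3wG.$$
Thus $m,w,d,D=\Theta(\ln H)$ and $G=\Theta(H/\ln^2H)$.

**Lemma 3.** There are integers $c(g,g')$, for $1\le g\le g'\le G$, with
$$g-1\le c(g,g')\le (g+g'-1)/2, \tag{1}$$
such that each of the sets $C^+(g)=\{c(g,g'):g'\ge g\}$ and $C^-(g')=\{c(g,g'):g\le g'\}$ has at most $m$ elements.

*Proof.* Let $2^i$ be the largest power of two not exceeding $(g'-g+1)/2+1$. Let $c(g,g')$ be the least multiple of $2^i$ that is at least $g-1$. Then (1) holds, and $i$ takes at most $\log_2H$ values.

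Given $g$ and $i$, the number $c(g,g')$ is determined. Given $g'$ and $i$, it is a multiple of $2^i$ in $(g'-2^{i+2},g')$, so it has at most four possible values. ∎

A **secret** is a pair $\sigma=(g,\tau)\in[G]\times\{0,\dots,T\}$, with *generation* $g$ and *time stamp* $\tau$. There are $M=G(T+1)=O(H^2/\ln^3H)$ secrets. Give them distinct slopes $\alpha_\sigma\in\mathbb F_q$ and distinct labels $E_\sigma\subset[m]$ of size $m/2$. There are enough labels because $\binom m{m/2}\ge H^2$.

There are $6d$ **banks**, indexed by $i\in[6]\times[d]$. Each is a separate copy of $\mathbb F_q^3$, whose elements we call **cells**. Put $\phi_\sigma(x)=x_1+\alpha_\sigma x_2$. The **group** $(\sigma,i,z)$ consists of the $q^2$ cells of bank $i$ with $\phi_\sigma(x)=z$. Groups of different secrets in the same bank share exactly $q$ cells.

A **track** is a pair $(x,e)$, where $x$ is a cell and $e\in[m]$. Each track has $q^2$ **sites** $(x,e,y)$, $y\in[q^2]$. At a site, Max has $6G$ **audit** actions $(g,j)\in[G]\times[6]$ and $A'=A-6G\ge A/2$ **probe** actions.

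### 2.3 Hidden data

All choices below are uniform and independent. For each secret $\sigma=(g,\tau)$ and each bank $i$:

1. Draw a **share** $\theta_{\sigma,i}\in\mathbb F_q$. Call the group $(\sigma,i,\theta_{\sigma,i})$ **special**.
2. In every group $(\sigma,i,z)$ draw two cells, called **marks** of $\sigma$.
3. For each mark $x$, each $e\in E_\sigma$ and each $0\le t<\tau$, draw $y\in[q^2]$. Then, for each $c\in C^+(g)$, draw a probe $a$. The tuple $(t,x,e,y,c,a)$ is a **needle** with *owner* $\sigma$ and **lock** $(c,t)$.
4. Delete the marks and needles just drawn for the special group.

The **key** $\kappa_\sigma\in\mathbb F_q^6$ has coordinates
$$\kappa_\sigma(j)=\sum_{l=1}^d\theta_{\sigma,(j,l)}.$$
We also define public keys $\kappa_{(0,t)}=0$.

Call a mark **free** if it lies in no special group of any secret. Call the data **good** if no cell is a mark of two different secrets, and every nonspecial group has a free mark of its own secret.

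**Lemma 4.** The data are good with probability $1-o(1)$.

*Proof.* Two marks of different secrets in one bank coincide with probability $q^{-3}$. So the first condition fails with probability at most $6d(2Mq)^2q^{-3}$.

Given the shares, a mark of a nonspecial group fails to be free with probability at most $M/q$. So the second condition fails with probability at most $6dMq(M/q)^2$. The sum is $O(dM^3/q)=o(1)$. ∎

### 2.4 A score game

We first define a zero-sum game with deterministic transitions, in which moves pay real **scores** to Max. Scores not mentioned are zero.

The game has phases $t=T,T-1,\dots,0$, played in that order. Each phase ends at a track, unless play enters a sink. Let $U_t(x,e)$ be the value of the remaining game when phase $t$ ends at $(x,e)$. Thus $U_0=0$. Phase $t$ uses two subgames.

**Group test $(\sigma,i,z)$.** Max picks a cell $x$ in this group. Min then picks $e\in E_\sigma$, and the phase ends at $(x,e)$. The value is
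$$F_t(\sigma,i,z)=\max_{x\in(\sigma,i,z)}\ \min_{e\in E_\sigma}U_t(x,e).$$

**Key test $(c,j,z)$, where $z\in\mathbb F_q$.** Suppose $c\ge1$. For $l=1,\dots,d-1$, Min names $z_l\in\mathbb F_q$, and Max either passes or starts the group test $((c,t),(j,l),z_l)$. If she always passes, the group test for $l=d$ starts, with $z_d=z-\sum_{l<d}z_l$. The value is
$$L_t(c,j,z)=\min_{z_1+\dots+z_d=z}\ \max_{l\in[d]}F_t\big((c,t),(j,l),z_l\big).$$
For $c=0$, the test pays $L_t(0,j,z)=t\,\mathbf 1\{z\ne0\}$ and moves to the sink.

**Phase $T$.** Min names $z\in\mathbb F_q$, and the key test $(G,1,z)$ is played.

**Phase $t<T$.** The phase starts at a track $(x,e)$, say in bank $i$. Max picks a site $(x,e,y)$. The players then move simultaneously. Min picks a triple $(\sigma',c,z)$, where
$$\sigma'=(g',\tau')\text{ is a secret with }\tau'>t,\qquad c\in C^-(g'),\qquad z\in\mathbb F_q^6.$$
Informally, he claims that $x$ is in a special group of $\sigma'$ and that $\kappa_{(c,t)}=z$. Max picks a probe or an audit.

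* **Probe $a$.** The score is $2m^2$ if $(t,x,e,y,c,a)$ is a needle and $z=\kappa_{(c,t)}$. We then say that the probe *hits* this needle. Otherwise the score is zero. The phase ends at $(x,e)$.

* **Audit $(g,j)$.** The score is a side bet, equal to $0$ if $g>g'$ and to
$$2-2\,|C^-(g')|\,\mathbf 1\{c=c(g,g')\}$$
if $g\le g'$. Max then chooses one of three continuations:
  * end the phase at $(x,e)$;
  * play the group test $(\sigma',i,\phi_{\sigma'}(x))$;
  * receive score $w(g'-c)$ and play the key test $(c,j,z(j))$.

The hidden data affect only the scores of probes.

**Lemma 5.** Suppose the data are good. For every $t$ and every secret $\sigma=(g,\tau)$ with $\tau\ge t$:

(i) If $x$ is in a special group of $\sigma$ and the track $(x,e)$ carries no needle, then $U_t(x,e)\le wg$.

(ii) If $x$ is a free mark of $\sigma$ and $e\in E_\sigma$, then $U_t(x,e)\ge t-wg$.

(iii) $F_t(\sigma,i,z)\le wg$ if $z=\theta_{\sigma,i}$, and $F_t(\sigma,i,z)\ge t-wg$ otherwise.

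Moreover, for $0\le c\le G$:

(iv) $L_t(c,j,z)\le wc$ if $z=\kappa_{(c,t)}(j)$, and $L_t(c,j,z)\ge t-wc$ otherwise.

*Proof.* We first show that (i) and (ii) at time $t$ imply (iii) and (iv) at time $t$.

A cell $x$ in a special group of $\sigma$ is not a mark of $\sigma$, and is a mark of at most one other secret. No label contains another, so some track $(x,e)$ with $e\in E_\sigma$ carries no needle. Each nonspecial group has a free mark. This gives (iii).

For (iv) with $c\ge1$, the true key coordinate is the sum of the true shares. Every decomposition of a false coordinate contains a false share. The case $c=0$ holds by definition.

Statements (i) and (ii) hold at $t=0$. Assume all four statements at time $t$, and let $\tau\ge t+1$.

*Proof of (i) at $t+1$.* At every site of the track, Min plays $(\sigma,c,\kappa_{(c,t)})$ with $c$ uniform on $C^-(g)$. Probes score zero, and each side bet has mean zero. The possible continuations are worth
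$$U_t(x,e),\qquad F_t(\sigma,i,\theta_{\sigma,i}),\qquad w(g-c)+L_t\big(c,j,\kappa_{(c,t)}(j)\big).$$
Each is at most $wg$.

*Proof of (ii) at $t+1$.* Put $u=t-wg$. Max goes to the site drawn for this mark, this $e$ and this $t$. With probability $1/2$ she audits $(g,j)$, with $j$ uniform. Otherwise she plays the probe of a uniformly chosen one of the mark's $|C^+(g)|\le m$ needles at that site.

She can always end the phase at $(x,e)$, which is worth at least $u$. In particular, probing yields at least $u$. Fix an action $(\sigma',c,z)$ of Min, with $\sigma'=(g',\tau')$. There are four cases.

* **$g'<g$.** The bet is zero. Since $x$ is free, the group test is worth at least $t-wg'\ge u+w$.

* **$g'\ge g$ and $c\ne c(g,g')$.** The bet pays $2$, so auditing yields at least $u+2$.

* **$g'\ge g$, $c=c(g,g')$ and $z\ne\kappa_{(c,t)}$.** The bet pays at least $2-2m$. With probability at least $1/6$ the audited coordinate is false. By (iv) and (1), the third continuation is then worth at least
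$$w(g'-c)+t-wc=u+w(g+g'-2c)\ge u+w.$$
So auditing yields at least $u+2-2m+w/6=u+2$.

* **$g'\ge g$, $c=c(g,g')$ and $z=\kappa_{(c,t)}$.** Auditing yields at least $u+2-2m$. Probing hits a needle with probability at least $1/m$, so it yields at least $u+2m$.

In every case her expected payoff is at least $u+1$. ∎

By (iv), with good data, Min's move in phase $T$ satisfies
$$L_T(G,1,z)\le wG\ \text{ if }z=z^*:=\kappa_{(G,T)}(1),\qquad L_T(G,1,z)\ge2wG\ \text{ otherwise.} \tag{2}$$

### 2.5 Embedding in a Markov game

Each phase takes at most $D$ steps. If play reaches its final track early, it waits there, so each phase takes exactly $D$ steps. We add one initial step with zero score. The total length is $1+(T+1)D\le H/2$.

The step determines the phase, so states need not record $t$. The states are:

* the $6dmq^5$ sites;
* the states following an audit, which record $(x,e,\sigma',c,j,z(j))$ and number at most $6dmq^4\cdot6MG\le6dmq^5$;
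* $O(Mdq^3)$ others. Here a key test records only $c,j,l$, the remaining sum and the last element named.

So $S_0=13dmq^5$ states suffice. Min needs at most $MGq^6\le H^{40}$ actions, and Max needs at most $q^2$ away from sites. Surplus actions duplicate existing ones. All scores have absolute value at most $T$.

Put $\Delta=8\varepsilon/(wG)$, and add absorbing states *win* and *lose*. At step $h$ of the score game, play follows the deterministic transition with probability $1-1/H$. Otherwise it is absorbed, entering *win* with conditional probability
$$\tfrac12+\Delta\,(1-1/H)^{-(h-1)}\cdot\text{score}.$$
This lies in $[1/4,3/4]$, because $(1-1/H)^{-(h-1)}\le2$ and $2\Delta T=48\varepsilon\le1/4$. After the score game ends, every state is absorbing.

The reward is $1$ in *win* at steps $h>H/2$, and $0$ otherwise. The probability of surviving to step $h$ is $(1-1/H)^{h-1}$ whatever the actions. Hence every policy pair has value
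$$v_0+\frac{\lceil H/2\rceil}{H}\,\Delta\cdot\mathbb E[\text{total score in the score game}], \tag{3}$$
where $v_0$ is a constant.

The learner observes states and rewards, but not scores. Its only information about the hidden data comes from the transitions that follow probes. For $|x|\le1/4$ we have $\mathrm{kl}(\frac12\,\|\,\frac12+x)\le4x^2$. So the two possible laws of such a transition satisfy
$$\mathrm{KL}(\text{miss}\,\|\,\text{hit})\le\chi:=64\Delta^2m^4/H. \tag{4}$$

### 2.6 Keys must be learned in sequence

Put
$$n_0=\Big\lfloor\frac{q^5A'}{2^{14}w\chi}\Big\rfloor,\qquad \ell_0=\lceil G/4\rceil-1,\qquad K_0=\ell_0n_0.$$

**Proposition 6.** A learner using $K_0$ episodes guesses $z^*$ with probability $o(1)$.

We may assume that the learner is deterministic. Divide its episodes into **rounds** $\ell=1,\dots,\ell_0$ of $n_0$ episodes each. Define
$$\operatorname{depth}(g,\tau)=g-\frac{\tau}{4w}.$$
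A needle is **active** in round $\ell$ if its lock has depth at most $\ell$.

Let $\mathbb P$ be the joint law of the hidden data and the transcript. Let $\mathbb Q$ be their law in the modified experiment where only active needles score.

**Lemma 7.** Let $\sigma$ be a secret with $\operatorname{depth}(\sigma)>\ell$. Under $\mathbb Q$, the posterior of $\kappa_\sigma$ after round $\ell$ has expected $\ell_1$-distance at most $q^{-6}$ from uniform.

*Proof.* Write $\sigma=(g,\tau)$. Reveal and fix the hidden data of all other secrets. By convexity, this can only increase the expected distance.

*Step 1: few probes are informative.* Needles with lock $\sigma$ are inactive through round $\ell$. So the data of $\sigma$ affect the transcript only through the needles that $\sigma$ owns.

Such a needle has a lock $(c,t)$ with $c\ge g-1$ and $t<\tau$. The key of this lock has been revealed, and
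$$\operatorname{depth}(c,t)\ge\operatorname{depth}(\sigma)-1+\frac{\tau-t}{4w}>\ell-1+\frac{\tau-t}{4w}.$$
The needle is therefore inactive before round $\ell$. It is active in round $\ell$ only if $\tau-t<4w$.

Call a probe a *query* if it occurs in round $\ell$ and in a phase $t$ with $\tau-4w<t<\tau$. There are at most $n_1=4wn_0$ queries. No other transition through round $\ell$ depends on the data of $\sigma$. Each query depends only on the data of the bank in which it is made.

*Step 2: one bank.* Consider any adaptive strategy making at most $n_1$ queries to a single bank. Let $\pi$ be the resulting posterior of that bank's share. We claim that
$$\mathbb E\|\pi-\mathrm{Unif}\|_1\le1/2. \tag{5}$$

Let $P_z$ be the law of the record of queries and outcomes when the share is $z$. Let $P_*$ be its law when the deletion step is omitted, and put $\bar P=\frac1q\sum_zP_z$. Then
$$\mathbb E\|\pi-\mathrm{Unif}\|_1=\frac1q\sum_z\|P_z-\bar P\|_1\le\frac4q\sum_z\mathrm{TV}(P_z,P_*).$$

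Let $N_z$ count the queries in group $z$. Stop the strategy just before $N_z$ would exceed $16n_1/q$. Under $P_z$, the deleted needles of group $z$ are independent of the record. A given query would hit one of them with probability at most $2/(q^4A')$, since it must match the cell, the site and the probe.

By convexity of KL, the chain rule and (4), the divergence of the stopped $P_z$ from the stopped $P_*$ is at most
$$\frac{16n_1}{q}\cdot\frac{2}{q^4A'}\cdot\chi\le2^{-7}.$$
For any event $E$, the stopped record determines $E\cap\{N_z\le16n_1/q\}$. Pinsker's inequality therefore gives
$$P_*(E)-P_z(E)\le\tfrac1{16}+P_*(N_z>16n_1/q).$$
Since $\sum_zN_z\le n_1$, the last term averages to at most $1/16$ over $z$. This proves (5).

*Step 3: all banks.* Given the transcript, the data of different banks remain independent. The posterior in each bank depends only on that bank's record. Let $\pi_i$ be the posterior of $\theta_{\sigma,i}$.

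Let $\Phi_i$ be the largest conditional expectation of the final $\|\pi_i-\mathrm{Unif}\|_1$ attainable by continuing bank $i$'s current record to at most $n_1$ queries in total. Initially $\Phi_i\le1/2$, by (5). At all times $\Phi_i\ge\|\pi_i-\mathrm{Unif}\|_1$, because stopping is allowed.

A query to bank $i$ changes only $\Phi_i$, and does not increase it in conditional expectation. Hence $\prod_{l}\Phi_{(j,l)}$ is a supermartingale, and after round $\ell$,
$$\mathbb E\prod_{l=1}^d\|\pi_{(j,l)}-\mathrm{Unif}\|_1\le2^{-d}.$$

For distributions on $\mathbb F_q$ we have $\pi*\pi'-\mathrm{Unif}=(\pi-\mathrm{Unif})*(\pi'-\mathrm{Unif})$. So the product above bounds the distance from uniform of the posterior of $\kappa_\sigma(j)$. The six coordinates are conditionally independent. The expected distance for the whole key is therefore at most $6\cdot2^{-d}\le q^{-6}$. ∎

*Proof of Proposition 6.* The transition laws under $\mathbb Q$ and $\mathbb P$ differ only when a probe hits an inactive needle. Consider phase $t$ of an episode in round $\ell$, under $\mathbb Q$. Such a hit requires two things.

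First, Min's vector $z$ must equal $\kappa_{(c,t)}$ for some $c$ with $\operatorname{depth}(c,t)>\ell$. By Lemma 7 and a union bound over $c$, this has probability at most $2Gq^{-6}$.

Second, Max's probe must equal the probe of one of the at most $2M$ needles at that site with that lock. These needles have never been active. Their probes are therefore uniform, given the past transcript and all other hidden data. So this has conditional probability at most $2M/A'$.

By the chain rule and (4),
$$\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)\le K_0T\chi\cdot\frac{4GM}{q^6A'}\le\frac{4G^2TM}{q}=O(1/H).$$

Finally, $\operatorname{depth}(G,T)=G/4>\ell_0$. By Lemma 7, a guess of $z^*$ is correct with $\mathbb Q$-probability at most $1/q+q^{-6}$. By Pinsker's inequality, it is correct with $\mathbb P$-probability $o(1)$. ∎

### 2.7 Proof of Theorem 1

Take $S_1=\lfloor(S-3)/S_0\rfloor\ge S/(2S_0)$ copies of the game, with independent hidden data. The copies share the initial state, *win* and *lose*. The initial step selects a copy uniformly at random, regardless of the actions. Unused states are unreachable.

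Suppose $K\le S_1K_0/100$, and let $(\hat\mu,\hat\nu)$ be the learner's output. Fix Max's action at the initial step. Let $X_b=1$ if copy $b$ has bad data. Otherwise let $X_b$ be the probability that $\hat\nu$ names that copy's $z^*$ on entering it.

By Markov's inequality, copy $b$ is selected more than $K_0$ times with probability at most $1/100$. A learner for one copy can simulate all the others. Lemma 4 and Proposition 6 therefore give
$$\mathbb EX_b\le1/100+o(1)\le1/20.$$

Let $\bar X$ be the average of the $X_b$, and let $V^*$ be the Nash value. Let Max play optimally in every subgame. By (2) and (3),
$$\mathrm{Gap}(\hat\mu,\hat\nu)\ge V^{\dagger,\hat\nu}(s_1)-V^*(s_1)\ge\frac\Delta2\,wG\,(1-\bar X)=4\varepsilon(1-\bar X).$$
So $\mathrm{Gap}\le2\varepsilon$ requires $\bar X\ge1/2$, which has probability at most $1/10$. Finally,
$$S_1K_0=\Theta\Big(\frac{S}{dmq^5}\cdot G\cdot\frac{q^5A}{w\chi}\Big)=\Theta\Big(\frac{SAHG^3w}{\varepsilon^2dm^5}\Big)=\Theta\Big(\frac{H^4SA}{\varepsilon^2\ln^{11}H}\Big).$$
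Since $A\ge(A+B)/2$, the theorem follows. ∎

## 3. The upper bound

We use V-learning and its output policies [4, 5], organized in stages as in [11, 12]. Jin et al. [5] suggested that a Bernstein-type bandit bound might save one factor of $H$. Lemma 8 supplies such a bound. It holds with high probability and depends only on the variance of the observed payoffs.

The bandit algorithm combines log-barrier mirror descent and a baseline [13] with an inverse-probability bonus, following ideas in [14, 15].

Put
$$\eta=\sqrt{S\bar A\iota^3/K},\qquad\gamma=8\iota/\eta,\qquad\Lambda=2\gamma\bar A\iota.$$
If $\eta>1/(16H)$, Theorem 2 is trivial, because every policy is an $H$-CCE. So assume $\eta\le1/(16H)$. Note that $\gamma\ge128H$ and $\iota\ge1+\ln K$.

### 3.1 Two elementary facts

Let $X_t$ be adapted, and let $\lambda>0$ satisfy $|\lambda X_t|\le1/2$. With probability at least $1-e^{-\iota}$, for all $n$,
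$$\sum_{t\le n}\mathbb E_{t-1}X_t\le\sum_{t\le n}(X_t+\lambda X_t^2)+\iota/\lambda. \tag{6}$$
Indeed, $e^{-x-x^2}\le1-x$ for $|x|\le1/2$. So $\exp\sum_t(\lambda\mathbb E_{t-1}X_t-\lambda X_t-\lambda^2X_t^2)$ is a supermartingale, and Ville's inequality applies.

For $Y_1,\dots,Y_n\in[0,H]$, let $\bar Y_t$ be the mean of the first $t$ terms, with $\bar Y_0=0$. Let $\operatorname{var}(Y)=\frac1n\sum_t(Y_t-\bar Y_n)^2$. The identity $n\operatorname{var}(Y)=\sum_t\frac{t-1}t(Y_t-\bar Y_{t-1})^2$ gives
$$\sum_{t\le n}(Y_t-\bar Y_{t-1})^2\le H^2+2n\operatorname{var}(Y). \tag{7}$$

### 3.2 The bandit algorithm

There are $A\le\bar A$ arms. In round $t$ the algorithm draws $a_t\sim p_t$ and observes $Y_t\in[0,H]$. Let $y_t(a)$ be the conditional mean of $Y_t$, given the past and $a_t=a$. It may depend arbitrarily on the past.

Start with $p_1$ uniform. Put $\xi_t=Y_t-\bar Y_{t-1}$ and $\rho_t(a)=\max_{t'\le t}1/p_{t'}(a)$, with $\rho_0=0$. Define
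$$v_t(a)=\frac{\mathbf 1\{a_t=a\}}{p_t(a)}(\xi_t+\eta\xi_t^2)+\frac\gamma4\big(\rho_t(a)-\rho_{t-1}(a)\big).$$
Let $p_{t+1}$ maximize $\langle p,v_t\rangle-\gamma\mathcal D(p,p_t)$ over distributions with $\min_ap(a)\ge1/(AK)$, where
$$\mathcal D(p,p')=\sum_a\Big(\frac{p(a)}{p'(a)}-1-\ln\frac{p(a)}{p'(a)}\Big).$$

**Lemma 8.** With probability at least $1-2A^2Ke^{-\iota}$, for all $n\le K$,
$$\max_a\frac1n\sum_{t\le n}y_t(a)\le\bar Y_n+4\eta\operatorname{var}(Y)+\Lambda/n.$$

*Proof.* For each arm $a$ and each power of two $\rho\in[1,2AK]$, apply (6) with $\lambda=\eta/\rho$ to
$$X_t=\frac{\mathbf 1\{a_t=a\}}{p_t(a)}\,\xi_t\,\mathbf 1\{1/p_t(a)\le\rho\}.$$
Given $n$, choose $\rho\in[\rho_n(a),2\rho_n(a)]$. For $t\le n$ the last indicator equals one, and $\lambda X_t^2\le\eta\xi_t^2\mathbf 1\{a_t=a\}/p_t(a)$. Also $\iota/\lambda\le\gamma\rho_n(a)/4$. So, with the stated probability, for all $a$ and $n$,
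$$\sum_{t\le n}\big(y_t(a)-\bar Y_{t-1}\big)\le\sum_{t\le n}v_t(a). \tag{8}$$

Next put
$$b_t(a)=\frac\gamma4\,p_t(a)\big(\rho_t(a)-\rho_{t-1}(a)\big)=\frac\gamma4\Big(1-\frac{\rho_{t-1}(a)}{\rho_t(a)}\Big).$$
Then $0\le b_t(a)\le\gamma/4$. Using $1-x\le\ln(1/x)$, we get $\sum_tb_t(a)\le\frac\gamma4(1+\ln K)\le\gamma\iota/4$. Since $|\xi_t+\eta\xi_t^2|\le\frac{17}{16}|\xi_t|$, we also have
$$|p_t(a)v_t(a)|\le\frac\gamma2,\qquad\sum_a\big(p_t(a)v_t(a)\big)^2\le3\xi_t^2+\frac\gamma2\sum_ab_t(a).$$

For every feasible $u$, optimality of $p_{t+1}$ gives
$$\langle u-p_{t+1},v_t\rangle\le\gamma\big[\mathcal D(u,p_t)-\mathcal D(u,p_{t+1})-\mathcal D(p_{t+1},p_t)\big].$$
For $|x|\le1/2$,
$$\sup_{z>0}\{x(z-1)-(z-1-\ln z)\}=-x-\ln(1-x)\le x^2.$$
Apply this with $x=p_t(a)v_t(a)/\gamma$ and $z=p_{t+1}(a)/p_t(a)$, and sum over $a$ and $t$. We obtain
$$\sum_t\langle u-p_t,v_t\rangle\le\gamma\mathcal D(u,p_1)+\frac1\gamma\sum_{t,a}\big(p_t(a)v_t(a)\big)^2.$$

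Take $u=(1-1/K)\mathbf e_a+p_1/K$. Then $\mathcal D(u,p_1)\le A\ln K$ and $\sum_ty_t(a)\le\sum_t\langle u,y_t\rangle+H$. Also $\langle p_t,v_t\rangle=\xi_t+\eta\xi_t^2+\sum_{a'}b_t(a')$. Combining these facts with (8) and $3/\gamma\le\eta$ gives
$$\sum_t\big(y_t(a)-Y_t\big)\le H+2\eta\sum_t\xi_t^2+\tfrac{11}8\gamma A\iota.$$
Now apply (7), and use $H+2\eta H^2\le\frac58\gamma A\iota$. ∎

### 3.3 The learning algorithm

Divide the visits to each pair $(h,s)$ into consecutive **stages**, of lengths $n_1=1$ and $n_{j+1}=\lceil(1+1/H)n_j\rceil$. Each pair completes at most $1+2H\ln K\le2H\iota$ stages.

Every player runs the following procedure with independent randomness. We suppress the player's index.

1. Initialize $\overline V_h(s)=H-h+1$ for $h\le H+1$.
2. In each stage of $(h,s)$, choose actions with a fresh copy of the bandit algorithm. Feed it $Y=r_h+\overline V_{h+1}(s_{h+1})$.
3. When a stage of length $n$ ends, set
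$$\overline V_h(s)=\min\{H-h+1,\ \bar Y_n+4\eta\operatorname{var}(Y)+\Lambda/n\}.$$

For the analysis, also initialize $\underline V=0$ and record $Z=r_h+\underline V_{h+1}(s_{h+1})$ at each visit. At the end of a stage, set
$$\underline V_h(s)=\max\{0,\ \bar Z_n-4\eta\operatorname{var}(Z)-\Lambda/n\}.$$
By induction, $\underline V_h(s)\le\bar Z_n\le\bar Y_n\le\overline V_h(s)$ at every update. A superscript $k$ denotes values at the start of episode $k$.

**Output policy.** The players share a random index $k$, initially uniform on $[K]$. At $(h,s)$, let $k_1,\dots,k_n$ be the episodes of the last stage of $(h,s)$ completed before episode $k$. The players replace $k$ by a uniformly chosen $k_t$. Each then draws an action from the distribution it used at $(h,s)$ in episode $k_t$. If no such stage exists, they play fixed actions for the rest of the episode.

### 3.4 Proof of Theorem 2

**Step 1: the estimates are valid.** For each player and stage, apply Lemma 8. Also apply (6), with $\lambda=\eta$, to $X_t=\bar Z_{t-1}-Z_t$. Together with (7), this gives
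$$\frac1n\sum_t\mathbb E_{t-1}Z_t\ge\bar Z_n-4\eta\operatorname{var}(Z)-\Lambda/n. \tag{9}$$
Here $\mathbb E_{t-1}$ conditions on everything before the actions of the stage's $t$-th visit. All these inequalities hold together with probability at least $1-NHSK\cdot3\bar A^2Ke^{-\iota}=1-\delta$. We work on this event.

Fix a player. Let $W_h^k(s)$ be its value under the output policy, started at $(h,s)$ with index $k$. Let $W_h^{k,\dagger}(s)$ be its best deviation value when it is told the current index at each step, before that index is resampled. This information can only help a deviator. We claim that
$$W_h^{k,\dagger}\le\overline V_h^k,\qquad W_h^k\ge\underline V_h^k. \tag{10}$$

Use backward induction on $h$. Both bounds are trivial if no stage of $(h,s)$ has been completed. Otherwise, the induction hypothesis gives
$$W_h^{k,\dagger}(s)\le\max_a\frac1n\sum_ty_t(a),\qquad W_h^k(s)\ge\frac1n\sum_t\mathbb E_{t-1}Z_t.$$
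Both values lie in $[0,H-h+1]$, so Lemma 8 and (9) prove (10).

The player's gain from deviating is therefore at most
$$\frac1K\sum_k\big(\overline V_1^k-\underline V_1^k\big)(s_1). \tag{11}$$

**Step 2: the estimates are close.** A change of scale absorbs the variance terms. Put $f_\pm(v)=v\pm8\eta v^2$ and
$$\Gamma_h^k=f_+(\overline V_h^k)-f_-(\underline V_h^k).$$
Then $0\le\overline V_h^k-\underline V_h^k\le\Gamma_h^k\le2H$.

On $[0,H]$ we have $1\le f_+'\le2$ and $0\le f_-'\le1$. So at the end of a stage,
$$f_+(\overline V_h(s))\le f_+(\bar Y_n)+8\eta\operatorname{var}(Y)+\frac{2\Lambda}n=\frac1n\sum_tf_+(Y_t)+\frac{2\Lambda}n,$$
$$f_-(\underline V_h(s))\ge f_-(\bar Z_n)-8\eta\operatorname{var}(Z)-\frac\Lambda n=\frac1n\sum_tf_-(Z_t)-\frac\Lambda n.$$
If $r\in[0,1]$ and $0\le v\le H-r$, then $|f_\pm(v+r)-f_\pm(v)-r|\le16\eta H$. Hence the new value of $\Gamma_h(s)$ is at most
$$\frac1n\sum_t\Gamma_{h+1}^{k_t}(s_{h+1}^{k_t})+32\eta H+\frac{3\Lambda}n.$$
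This value is in force for at most $(1+1/H)n+1$ visits.

Let $\Sigma_h=\sum_k\Gamma_h^k(s_h^k)$. Bound the first visit to each pair, and the one extra visit per stage, by $2H$. Summing over states and stages gives
$$\Sigma_h\le(1+1/H)(\Sigma_{h+1}+32\eta HK)+O(SH\iota\Lambda).$$
Since $\Sigma_{H+1}=0$ and $\Lambda=16\bar A\iota^2/\eta$,
$$\Sigma_1=O\big(\eta H^2K+H^2S\bar A\iota^3/\eta\big)=O\big(H^2\sqrt{S\bar A\iota^3K}\big).$$
So (11) is at most $\varepsilon_K=O(H^2\sqrt{S\bar A\iota^3/K})$. This proves the CCE claim.

**Step 3: Markov policies in zero-sum games.** We restore the player index. Put $V_h^\flat(s)=\min_{k\le K}\overline V_{1,h}^k(s)$.

If $V_h^\flat(s)<H-h+1$, take a stage that produced this minimum. Let $\hat\nu_h(\cdot\mid s)$ be the average of Min's action distributions during that stage. Otherwise choose $\hat\nu_h(\cdot\mid s)$ arbitrarily.

Since $V_{h+1}^\flat\le\overline V_{1,h+1}^k$ for every $k$, Lemma 8 gives
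$$V_h^\flat(s)\ge\max_a\ \mathbb E_{b\sim\hat\nu_h(\cdot\mid s)}\big[r_{1,h}+P_hV_{h+1}^\flat\big](s,a,b).$$
This inequality is trivial when $V_h^\flat(s)=H-h+1$. Backward induction now gives $V^{\dagger,\hat\nu}(s_1)\le\overline V_{1,1}^k(s_1)$ for every $k$.

Define $\hat\mu$ symmetrically, so that $H-V^{\hat\mu,\dagger}(s_1)\le\overline V_{2,1}^k(s_1)$. The two players' values sum to $H$, so (10) gives $\underline V_{1,1}^k(s_1)+\underline V_{2,1}^k(s_1)\le H$. Therefore, for every $k$,
$$\mathrm{Gap}(\hat\mu,\hat\nu)\le\sum_{i=1}^2\big(\overline V_{i,1}^k-\underline V_{i,1}^k\big)(s_1).$$
Averaging over $k$ gives $\mathrm{Gap}(\hat\mu,\hat\nu)\le2\varepsilon_K$. ∎

## 4. Scope

Theorem 2 holds for all parameter values. Theorem 1 requires $\min(S,A,B)\ge H^{40}$, and I have not optimized this exponent or the logarithms. Some size condition is necessary: when $\min(A,B)$ is much smaller than $H$, the leading term of Nash-VI is below $H^4S(A+B)/\varepsilon^2$. The exact transition between the $H^3$ and $H^4$ regimes remains open.

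## References

1. Y. Bai, C. Jin. Provable self-play algorithms for competitive reinforcement learning. ICML 2020.
2. O. D. Domingues, P. Ménard, E. Kaufmann, M. Valko. Episodic reinforcement learning in finite MDPs: minimax lower bounds revisited. ALT 2021.
3. Q. Liu, T. Yu, Y. Bai, C. Jin. A sharp analysis of model-based reinforcement learning with self-play. ICML 2021.
4. Y. Bai, C. Jin, T. Yu. Near-optimal reinforcement learning with self-play. NeurIPS 2020.
5. C. Jin, Q. Liu, Y. Wang, T. Yu. V-learning: a simple, efficient, decentralized algorithm for multiagent RL. arXiv:2110.14555.
6. Z. Song, S. Mei, Y. Bai. When can we learn general-sum Markov games with a large number of players sample-efficiently? ICLR 2022.
7. G. Li, Y. Chi, Y. Wei, Y. Chen. Minimax-optimal multi-agent RL in Markov games with a generative model. NeurIPS 2022.
8. Q. Zhang, C. Bai, S. Hu, Z. Wang, X. Li. Provably efficient information-directed sampling algorithms for multi-agent reinforcement learning. arXiv:2404.19292.
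9. J. Liu, H. Luo, L. J. Ratliff, Z. Zhang. Near-optimal $\sqrt K$-regret for online learning in uninformed Markov games. arXiv:2611.01649.
10. A. Nemirovski. On parallel complexity of nonsmooth convex optimization. Journal of Complexity, 1994.
11. Z. Zhang, Y. Zhou, X. Ji. Almost optimal model-free reinforcement learning via reference-advantage decomposition. NeurIPS 2020.
12. W. Mao, L. Yang, K. Zhang, T. Başar. On improving model-free algorithms for decentralized multi-agent reinforcement learning. ICML 2022.
13. C.-Y. Wei, H. Luo. More adaptive algorithms for adversarial bandits. COLT 2018.
14. C.-W. Lee, H. Luo, C.-Y. Wei, M. Zhang. Bias no more: high-probability data-dependent regret bounds for adversarial bandits and MDPs. NeurIPS 2020.
15. J. Zimmert, T. Lattimore. Return of the bias: almost minimax optimal high probability bounds for adversarial linear bandits. COLT 2022.
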